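\documentclass[11pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{condition}{Condition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\lVert #1\rVert}

\begin{document}

\title{A short proof of the Stratonovich--Skorohod formula\\ for third-level Gaussian rough paths}
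\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $Y$ solve a rough differential equation (RDE) driven by a Gaussian rough path $\X$ of finite $p$-variation, $3\le p<4$. Cass and Lim computed the difference between the rough and Skorohod integrals of $Y$ when the underlying process is of Volterra type. We give a short proof of their formula. It combines the Gaussian Poincar\'e inequality with two elementary consequences of the embedding of the Cameron--Martin space into paths of finite $q$-variation, and it uses only the first Malliavin derivative of $Y$. The Volterra structure is not needed, and vector fields of class $\mathcal C^4_b$ suffice in place of $\mathcal C^9_b$. The sums defining the correction term converge at a geometric rate, hence also almost surely.
\end{abstract}

\section{Introduction}

The theory of rough paths \cite{Lyons,FV} solves the equation
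\begin{equation}\label{RDE}
\dd Y_t=V(Y_t)\circ\dd\X_t,\qquad Y_0\text{ given and deterministic},
\end{equation}
for many Gaussian processes $X$, once $X$ has been lifted to a path $\X$ which records its iterated integrals. The solution can then be integrated against the noise in two ways: pathwise, as a rough integral, or by Malliavin calculus, as a Skorohod integral. Suppose for the moment that $X$ and $Y$ both take values in $\R^d$. Write $R$ for the covariance of a component of $X$, put $R(t)=R(t,t)$, and let $J_{t\leftarrow s}$ be the Jacobian of the flow. Cass and Lim proved that
\begin{equation}\label{intro}
\int_0^TY_t\circ\dd\X_t-\int_0^TY_t\,\dd X_t=\frac12\int_0^T\tr V(Y_t)\,\dd R(t)+U_T,
\end{equation}
where $U_T$ is a limit of Riemann sums of $\tr[J_{t\leftarrow s}V(Y_s)-V(Y_t)]$ against $\dd R(s,t)$ over $\{s<t\}$. They treated paths of finite $p$-variation with $p<3$ in \cite{CL19}, and Volterra processes with $3\le p<4$ in \cite{CL}. The second range contains fractional Brownian motion with $\frac14<H\le\frac13$.

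For $p<3$, Song and Tindel \cite{ST} extended \eqref{intro} to controlled integrands by means of discrete sewing, leaving $p\ge3$ for future work. Liu \cite{Liu} obtained a conversion formula in rougher regimes for integrands of the form $\nabla f(t,X_t)$. For RDE solutions with $3\le p<4$, the only proof known to us is that of \cite{CL}.

The aim of this paper is to give a simpler one. As in \cite{CL19,CL}, we approximate both integrals along dyadic partitions and subtract. The work lies in the following three points, which also describe the plan of the paper.

\begin{enumerate}[(i)]
\item The step approximations of $Y$ must converge in a norm which controls the Skorohod integral. In \cite{CL} this is obtained from one- and two-parameter singular integral operators attached to the Volterra kernel. We use only the assumption that the Cameron--Martin space $\HH$ embeds into paths of finite $q$-variation. By duality it bounds the norm of a scalar step function, and Gaussian averaging extends the bound to coefficients in any Hilbert space (Section \ref{sec:CM}). Taking this space to be $\DD^{1,2}$ settles the matter (Section \ref{sec:Sko}).

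\item The third-level terms and the centered second-level terms of the rough integral must vanish in the limit. In \cite{CL} this takes Malliavin derivatives of $Y$ up to order six and a case analysis of Gaussian pairings. We observe that the derivative of an iterated integral over an interval only sees the Cameron--Martin direction on that interval. The Poincar\'e inequality then bounds sums of such variables, and one summation by parts inserts the weights without differentiating them. A single lemma, applied three times, deals with both levels (Section \ref{sec:higher}).

\item For (ii) we need Cameron--Martin paths to be small on most short intervals, whereas the embedding is only assumed on $[0,T]$. An argument with random signs shows that the global embedding already implies this (Lemma \ref{lem:kappa}).
\end{enumerate}

Several of these ideas have precedents. Gassiat and Klose \cite{GK}, inspired by \cite{LOTT}, combined the Poincar\'e inequality with complementary Young regularity to construct Gaussian rough paths; they assume a localized embedding, for which (iii) is our substitute. Reducing weighted sums to unweighted ones through a controlled expansion is the method of Liu and Tindel \cite{LT}. Liu, Selk and Tindel \cite{LST} applied it to the trapezoid rule for third-level Gaussian rough paths, estimating the unweighted sums by two-dimensional Young integration. The averaging arguments in (i) and (iii) go back to Marcinkiewicz and Zygmund \cite{MZ} and to Orlicz \cite{Orlicz}, and Inahama \cite{Inahama} used Gaussian averaging to bound Hilbert--Schmidt norms of derivatives of RDE solutions.

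The formula is proved in Section \ref{sec:main}, and the main theorem of \cite{CL} is recovered there as Corollary \ref{cor:CL}. No result of \cite{CL19} or \cite{CL} is used.

\section{Preliminaries}

\subsection{Notation and Young integration}

Fix $T>0$, $3\le p<4$ and $q\ge1$ with $\frac1p+\frac1q>1$. Our hypotheses survive an increase of $q$, and $\frac1p+\frac34>1$, so we may and do assume $q\ge\frac43$. Let $q'$ be the conjugate exponent of $q$, and set
\[
\gamma=\frac1p,\qquad\beta=\frac1{q'},\qquad\eps_n=2^{-n(\gamma-\beta)},\qquad\text{so that}\qquad\frac14\le\beta<\gamma\le\frac13 .
\]
We write $\norm\cdot_k$ for the norm of $L^k(\Omega)$. The letter $C$ denotes a constant and $M$ a random variable with finite moments of all orders. Both may change from line to line, but they never depend on a partition, an interval or a Cameron--Martin direction.

Let $\pi_n$ be the set of the $2^n$ dyadic subintervals of $[0,T]$ of length $2^{-n}T$. An interval $I=[s,t]$ has left endpoint $I_-=s$ and left and right halves $I^L$, $I^R$. For a path $g$ we put $g(I)=g_t-g_s$. We write $\norm g_{q;I}$ for its $q$-variation on $I$, and $\norm g_{q\text{-var}}$ when $I=[0,T]$. Recall that $I\mapsto\norm g^q_{q;I}$ is superadditive.

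If $f$ is $\gamma$-H\"older on $I$ with constant $[f]_\gamma$ and $g$ is continuous, Young's inequality \cite[Chapter 6]{FV} reads
\begin{equation}\label{young}
\Big|\int_I(f_u-f_{I_-})\,\dd g_u\Big|\le C[f]_\gamma|I|^\gamma\norm g_{q;I}.
\end{equation}
Summing over $\pi_n$ and using H\"older's inequality, we get
\begin{equation}\label{riemann}
\Big|\int_0^Tf\,\dd g-\sum_{\Delta\in\pi_n}f_{\Delta_-}g(\Delta)\Big|\le C[f]_\gamma\,\eps_n\norm g_{q\text{-var}}.
\end{equation}

\subsection{Gaussian rough paths}

Let $X=(X^1,\dots,X^d)$ be a continuous centered Gaussian process with i.i.d.\ components and $X_0=0$, which generates the underlying $\sigma$-field. Its Cameron--Martin space is $\HH$. For $I=[s,t]$ put $R(I,u)=R(t,u)-R(s,u)$ and $\sigma^2(I)=\E[X^1(I)^2]$.

\begin{condition}\label{cond}
\begin{enumerate}[(a)]
\item For some $\rho\in[1,p/2)$, we have $\sum_{i,l}|\E[X^1(I_i)X^1(I'_l)]|^\rho\le C|I|$ for every interval $I$ and all partitions $(I_i)$, $(I'_l)$ of $I$.
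\item $\norm g_{q\text{-var}}\le C\norm g_\HH$ for all $g\in\HH$.
\end{enumerate}
\end{condition}

Condition \ref{cond} is in force until the end of Section \ref{sec:mainthm}. Part (a) gives $\sigma(I)\le C|I|^\gamma$. It also gives the canonical lift (\cite[Chapter 15]{FV}, with \cite{FV11} for the passage from grid variation to controlled variation). Namely, the step-three signatures of the piecewise linear approximations of $X$ converge in $p$-variation, in every $L^k(\Omega)$, to a geometric rough path $\X=(1,X,\X^2,\X^3)$, and
\begin{equation}\label{holder}
|\X^k(I)|\le M|I|^{k\gamma},\qquad k=1,2,3.
\end{equation}
Here $\X^k(I)=\X^k_{s,t}$ for $I=[s,t]$, and the components of $\X^2$ and $\X^3$ are denoted by $\X^{ca}$ and $\X^{bca}$.

The map $X\mapsto-X$ preserves the law of $X$ and multiplies $\X^k$ by $(-1)^k$. For $c\ne a$, reflecting the single component $X^a$ changes the sign of $\X^{ca}$. Since $\X^{aa}(I)=\frac12X^a(I)^2$, it follows that
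\begin{equation}\label{means}
\E\,\X^{ca}(I)=\tfrac12\delta_{ca}\,\sigma^2(I),\qquad\E\,\X^{bca}(I)=0.
\end{equation}

\subsection{Malliavin calculus}

Let $\one^a_I=R(I,\cdot)e_a\in\HH$, so that $\langle\one^a_I,g\rangle_\HH=g^a(I)$. As usual, we identify the indicator of $I$ in the $a$-th component with $\one^a_I$; this identifies the completed space of step functions with $\HH$. A $\gamma$-H\"older path $f$ in $\R^d$ is regarded as the element of $\HH$ given by $\langle f,g\rangle_\HH=\int_0^Tf\cdot\dd g$. By \eqref{riemann} and Condition \ref{cond}(b),
\begin{equation}\label{step}
f^{\pi_n}:=\sum_{\Delta\in\pi_n}\sum_af^a_{\Delta_-}\one^a_\Delta\longrightarrow f\quad\text{in }\HH,
\end{equation}
so this agrees with the identification made in \cite{CL}.

We write $\D$ for the Malliavin derivative, $\D_gF=\langle\D F,g\rangle_\HH$, and $\delta(u)=\int_0^Tu_t\,\dd X_t$ for the Skorohod integral. The space $\DD^{1,2}(\HH)$ is the Hilbert tensor product $\DD^{1,2}\otimes\HH$. It lies in the domain of $\delta$, and \cite[Section 1.3]{Nualart}
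\begin{equation}\label{delta}
\norm{\delta(u)}_2\le\norm u_{\DD^{1,2}(\HH)},\qquad\delta(F\one^a_I)=FX^a(I)-\D_{\one^a_I}F\quad(F\in\DD^{1,2}).
\end{equation}
We use the Poincar\'e inequality in the following form \cite[Section 3]{NPR}:
\begin{equation}\label{poincare}
\norm F_4\le\sqrt3\,\big\lVert\,\norm{\D F}_\HH\big\rVert_4\qquad\text{for centered }F\in\DD^{1,4}.
\end{equation}

\begin{lemma}\label{lem:sig}
For $k=2,3$, the components of $\X^k(I)$ belong to the sum of the Wiener chaoses of order at most $k$. Almost surely, for all $g\in\HH$,
\[
|\D_g\X^k(I)|\le M|I|^{(k-1)\gamma}\norm g_{q;I}.
\]
\end{lemma}

\begin{proof}
Let $I=[s,t]$. We have
\[
\D_g\X^k_{s,t}=\sum_{i+l=k-1}\int_s^t\X^i_{s,u}\otimes\dd g_u\otimes\X^l_{u,t}.
\]
Indeed, for the piecewise linear approximations of $X$ and $g$ this is the product rule. The approximate signatures are polynomials of degree $k$ in $X$, so their convergence in $L^2(\Omega)$ implies convergence in $\DD^{1,2}$. The right sides converge by continuity of the Young integral, since the approximations of $g$ converge in $\tilde q$-variation for every $\tilde q>q$. Both sides are continuous in $g\in\HH$, so one null set serves for all $g$.

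By Chen's relation and \eqref{holder}, each integrand is bounded by $M|I|^{(k-1)\gamma}$ and is $\gamma$-H\"older in $u$ with constant $M|I|^{(k-2)\gamma}$. Now apply \eqref{young}.
\end{proof}

\subsection{Rough differential equations}

Let $Y$ solve \eqref{RDE} in $\mathcal L(\R^d;\R^m)\simeq\R^{md}$, with vector fields $V=(V_1,\dots,V_d)$ of class $\mathcal C^4_b$. Let $J_t$ be the Jacobian of $Y_0\mapsto Y_t$, and put $J_{t\leftarrow s}=J_tJ_s^{-1}$. We need three standard facts.

\begin{theorem}\label{thm:RDE}
\begin{enumerate}[(i)]
\item The paths $Y$, $J$ and $J^{-1}$ are bounded by $M$ and $\gamma$-H\"older with constant $M$.
\item $\big|Y(I)-\sum_cV_c(Y_{I_-})X^c(I)-\sum_{b,c}(\nabla V_c\,V_b)(Y_{I_-})\X^{bc}(I)\big|\le M|I|^{3\gamma}$.
\item The components of $Y_t$ lie in $\DD^{1,2}$, and $\D_gY_t=\int_0^tJ_{t\leftarrow u}V(Y_u)\,\dd g_u$ for $g\in\HH$.
\end{enumerate}
\end{theorem}

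The bounds on $Y$ are \eqref{holder} combined with the a priori and Euler estimates of \cite[Theorem 10.14 and Corollary 10.15]{FV}. Those on $J$ and $J^{-1}$ are due to Cass, Litterer and Lyons \cite[Sections 4 and 6]{CLL}; see also \cite{FR}. Differentiability along $\HH$ and the formula in (iii) are proved in \cite{CFV} and \cite[Chapters 11 and 20]{FV}. The derivative is square integrable by (i), which gives membership in $\DD^{1,2}$ \cite{Sugita}.

For a vector $z\in\R^{md}$, let $[z]_j\in\R^d$ be its $j$-th block of $d$ entries. For an $md\times d$ matrix $A$, let $[A]_j$ be the corresponding $d\times d$ block. We fix $j\in\{1,\dots,m\}$ and put
\[
y^a=[Y]_j^a,\qquad y^{a,c}=[V_c(Y)]_j^a,\qquad y^{a,bc}=[(\nabla V_c\,V_b)(Y)]_j^a .
\]
Theorem \ref{thm:RDE} and Taylor's formula give
\begin{align}
\Big|y^a(I)-\sum_cy^{a,c}_{I_-}X^c(I)-\sum_{b,c}y^{a,bc}_{I_-}\X^{bc}(I)\Big|&\le M|I|^{3\gamma},\label{r0}\\
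\Big|y^{a,c}(I)-\sum_by^{a,bc}_{I_-}X^b(I)\Big|&\le M|I|^{2\gamma},\label{r1}\\
|y^{a,bc}(I)|&\le M|I|^{\gamma}.\label{r2}
\end{align}
The $j$-th component $\int_0^Ty\circ\dd\X$ of the rough integral is the pathwise limit of
\[
A_n=\sum_{\Delta\in\pi_n}\Big(\sum_ay^a_{\Delta_-}X^a(\Delta)+\sum_{a,c}y^{a,c}_{\Delta_-}\X^{ca}(\Delta)+\sum_{a,b,c}y^{a,bc}_{\Delta_-}\X^{bca}(\Delta)\Big).
\]
By Chen's relation, $A_{n+1}-A_n$ is the sum over $\Delta\in\pi_n$ of the remainders in \eqref{r0}--\eqref{r2} on $\Delta^L$, multiplied by $X^a(\Delta^R)$, $\X^{ca}(\Delta^R)$ and $\X^{bca}(\Delta^R)$ respectively. Thus $|A_{n+1}-A_n|\le M2^{-n(4\gamma-1)}$. Since $4\gamma-1\ge\gamma-\beta$,
\begin{equation}\label{rough}
\Big\lVert A_n-\int_0^Ty\circ\dd\X\Big\rVert_2\le C\eps_n .
\end{equation}

\section{Two estimates in the Cameron--Martin space}\label{sec:CM}

Both lemmas of this section use only Condition \ref{cond}(b). The first concerns step functions with vector coefficients.

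\begin{lemma}\label{lem:tensor}
Let $E$ be a Hilbert space and $(v_I)_{I\in\pi_k}$ a family in $E$. Then, for each $a$,
\[
\Big\lVert\sum_{I}v_I\otimes\one^a_I\Big\rVert_{E\otimes\HH}\le C\Big(\sum_I\norm{v_I}_E^{q'}\Big)^{1/q'}.
\]
\end{lemma}

\begin{proof}
If $E=\R$, the left side is the supremum of $\sum_Iv_Ig^a(I)$ over $\norm g_\HH\le1$, and the claim follows from H\"older's inequality and Condition \ref{cond}(b). In general, let $Z$ be a standard Gaussian vector in the span of the $v_I$. By the scalar case and Jensen's inequality ($q'\ge2$),
\[
\Big\lVert\sum_Iv_I\otimes\one^a_I\Big\rVert^2_{E\otimes\HH}
=\E\Big\lVert\sum_I\langle v_I,Z\rangle\one^a_I\Big\rVert_\HH^2
\le C\Big(\sum_I\E|\langle v_I,Z\rangle|^{q'}\Big)^{2/q'}.
\]
Finally, $\E|\langle v_I,Z\rangle|^{q'}$ is a fixed multiple of $\norm{v_I}_E^{q'}$.
\end{proof}

The second lemma controls the local embedding constants
\[
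\kappa_I=\sup\{\norm g_{q;I}:\ \norm g_\HH\le1\}.
\]

\begin{lemma}\label{lem:kappa}
For all $k\ge0$,
\[
\Big(\sum_{I\in\pi_k}\kappa_I^q\Big)^{1/q}\le C2^{k/2},\qquad
\Big(\sum_{I\in\pi_k}\kappa_I^{q'}\Big)^{1/q'}\le C2^{k(2\beta-1/2)}.
\]
\end{lemma}

\begin{proof}
Define $r$ by $\frac1r=\frac1q-\frac12=\frac12-\beta$. As $q\le q'\le4\le r$, both bounds follow by H\"older's inequality once we show that $S:=\sum_{I\in\pi_k}\kappa_I^r\le C$.

Choose $g_I$ in the unit ball of $\HH$ with $\norm{g_I}_{q;I}\ge\kappa_I/2$. Let $\theta_I$ be independent symmetric signs, and put $g=\sum_I\theta_I\kappa_I^{r/2}g_I$. Then $\E\norm g_\HH^2\le S$. Jensen's inequality, conditionally on $\theta_I$, gives
\[
\E\norm g^q_{q;I}\ge\big(\kappa_I^{r/2}\kappa_I/2\big)^q=2^{-q}\kappa_I^r .
\]
Summing over $I$ and using superadditivity, we obtain
\[
2^{-q}S\le\E\norm g^q_{q\text{-var}}\le C\,\E\norm g_\HH^q\le CS^{q/2}.
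\]
Since $S$ is finite and $q<2$, it follows that $S\le C$.
\end{proof}

\section{Approximation of the Skorohod integral}\label{sec:Sko}

\begin{proposition}\label{prop:Sko}
The path $y=[Y]_j$ belongs to $\DD^{1,2}(\HH)$, and $\norm{\delta(y^{\pi_n})-\delta(y)}_2\le C\eps_n$. Moreover,
\begin{equation}\label{wick}
\delta(y^{\pi_n})=\sum_{\Delta\in\pi_n}\Big(y_{\Delta_-}\cdot X(\Delta)-\int_0^{\Delta_-}\tr\big[J_{\Delta_-\leftarrow u}V(Y_u)\big]_j\,R(\Delta,\dd u)\Big).
\end{equation}
\end{proposition}

\begin{proof}
Put $N_u=J_u^{-1}V(Y_u)$. For $I=[s,t]$, Theorem \ref{thm:RDE}(iii) gives
\[
\D_gY(I)=(J_t-J_s)\int_0^sN_u\,\dd g_u+J_t\int_s^t(N_u-N_s)\,\dd g_u+J_tN_s\,g(I).
\]
The first two terms are at most $M|I|^\gamma\norm g_\HH$ by Theorem \ref{thm:RDE}(i), \eqref{young} and Condition \ref{cond}(b). So is the third, because $|g(I)|\le\sigma(I)\norm g_\HH$. Hence $\norm{y^a(I)}_{\DD^{1,2}}\le C|I|^\gamma$. Now
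\[
y^{\pi_{n+1}}-y^{\pi_n}=\sum_a\sum_{\Delta\in\pi_n}y^a(\Delta^L)\,\one^a_{\Delta^R},
\]
so Lemma \ref{lem:tensor} with $E=\DD^{1,2}$ yields
\[
\norm{y^{\pi_{n+1}}-y^{\pi_n}}_{\DD^{1,2}(\HH)}\le C2^{n\beta}2^{-n\gamma}=C\eps_n .
\]
Thus $y^{\pi_n}$ converges in $\DD^{1,2}(\HH)$ at rate $\eps_n$, and its limit is $y$ by \eqref{step}. The remaining assertions follow from \eqref{delta} and Theorem \ref{thm:RDE}(iii).
\end{proof}

\section{Removing the higher-level terms}\label{sec:higher}

\subsection{Sums of local random variables}

Given a family $(F_\Delta)_{\Delta\in\pi_n}$ and $I\in\pi_k$ with $k\le n$, we write $F[I]=\sum_{\Delta\subset I}F_\Delta$, and $F[0,T]$ for the full sum. For any path $\psi$ we have the summation by parts formula
\begin{equation}\label{parts}
\sum_{\Delta\in\pi_n}\psi_{\Delta_-}F_\Delta=\psi_0F[0,T]+\sum_{k<n}\sum_{I\in\pi_k}\psi(I^L)\,F[I^R].
\end{equation}
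It holds because $[0,\Delta_-]$ is partitioned by the intervals $I^L$ for which $\Delta\subset I^R$.

\begin{definition}
A family $(F_\Delta)_{\Delta\in\pi_n}$ of centered variables in $\DD^{1,4}$ is \emph{local}, with bounds $L_\Delta\in L^4(\Omega)$, if almost surely
\[
|\D_gF_\Delta|\le L_\Delta\norm g_{q;\Delta}\qquad\text{for all }g\in\HH.
\]
We then put $\Lambda_I=\big(\sum_{\Delta\subset I}\norm{L_\Delta}_4^{q'}\big)^{1/q'}$, and call $\Lambda=\Lambda_{[0,T]}$ the \emph{size} of the family.
\end{definition}

\begin{lemma}\label{lem:local}
Let $(F_\Delta)_{\Delta\in\pi_n}$ be local, and let $k\le n$.
\begin{enumerate}[(i)]
\item For $I\in\pi_k$, we have $|\D_gF[I]|\le\big(\sum_{\Delta\subset I}L_\Delta^{q'}\big)^{1/q'}\norm g_{q;I}$ and $\norm{F[I]}_4\le C\kappa_I\Lambda_I$.
\item $\sum_{I\in\pi_k}\norm{F[I]}_4\le C2^{k/2}\Lambda$.
\item If a process $\psi$ satisfies $\norm{\psi_0}_4\le C$ and $\norm{\psi(I)}_4\le C|I|^\gamma$ for all $I$, then
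\[
\Big\lVert\sum_{\Delta\in\pi_n}\psi_{\Delta_-}F_\Delta\Big\rVert_2\le C2^{n(1/2-\gamma)}\Lambda .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first bound is H\"older's inequality together with superadditivity. Taking the supremum over $\norm g_\HH\le1$ gives
\[
\norm{\D F[I]}_\HH\le\kappa_I\Big(\sum_{\Delta\subset I}L_\Delta^{q'}\Big)^{1/q'}.
\]
As $q'\le4$, Minkowski's inequality bounds the $L^4$ norm of the right side by $\kappa_I\Lambda_I$. Now apply \eqref{poincare}.

(ii) By H\"older's inequality, $\sum_I\kappa_I\Lambda_I\le(\sum_I\kappa_I^q)^{1/q}\Lambda$. Use (i) and Lemma \ref{lem:kappa}.

(iii) By \eqref{parts}, the Cauchy--Schwarz inequality and (ii), the norm in question is at most $C\Lambda\big(1+\sum_{k<n}2^{-k\gamma}2^{k/2}\big)$.
\end{proof}

\subsection{The third and second levels}

\begin{proposition}\label{prop:levels}
For all $a,b,c$,
\begin{align}
\Big\lVert\sum_{\Delta\in\pi_n}y^{a,bc}_{\Delta_-}\,\X^{bca}(\Delta)\Big\rVert_2&\le C\eps_n,\label{third}\\
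\Big\lVert\sum_{\Delta\in\pi_n}y^{a,c}_{\Delta_-}\Big(\X^{ca}(\Delta)-\tfrac12\delta_{ca}\sigma^2(\Delta)\Big)\Big\rVert_2&\le C\eps_n.\label{second}
\end{align}
\end{proposition}

\begin{proof}
By \eqref{means} and Lemma \ref{lem:sig}, the family $(\X^{bca}(\Delta))_{\Delta\in\pi_n}$ is local with bounds $M2^{-2n\gamma}$. Its size is at most $C2^{n(\beta-2\gamma)}$. By \eqref{r2} and Lemma \ref{lem:local}(iii), the left side of \eqref{third} is at most $C\eps_n2^{n(1/2-2\gamma)}$. This proves \eqref{third}, since $\gamma>\frac14$.

Likewise, the variables $\xi_\Delta=\X^{ca}(\Delta)-\frac12\delta_{ca}\sigma^2(\Delta)$, $\Delta\in\pi_n$, form a local family with bounds $M2^{-n\gamma}$. An interval $I\in\pi_k$ contains $2^{n-k}$ of the $\Delta$, so Lemma \ref{lem:local}(i) and (ii) give
\begin{equation}\label{xi}
|\D_g\xi[I]|\le M\eps_n2^{-k\beta}\norm g_{q;I},\qquad
\norm{\xi[I]}_4\le C\eps_n2^{-k\beta}\kappa_I,\qquad
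\sum_{I\in\pi_k}\norm{\xi[I]}_4\le C\eps_n2^{k/2}.
\end{equation}
Apply \eqref{parts} with $\psi=y^{a,c}$, and expand $\psi(I^L)$ by \eqref{r1}. The sum in \eqref{second} becomes
\begin{equation}\label{split}
y^{a,c}_0\,\xi[0,T]+\sum_{k<n}\sum_{I\in\pi_k}Q_I\,\xi[I^R]+\sum_b\sum_{k<n}\sum_{I\in\pi_k}y^{a,bc}_{I_-}\,G^b_I,
\end{equation}
where $|Q_I|\le M2^{-2k\gamma}$ and $G^b_I=X^b(I^L)\,\xi[I^R]$. By the last bound in \eqref{xi}, the first two terms have $L^2$ norm at most $C\eps_n\big(1+\sum_k2^{k(1/2-2\gamma)}\big)\le C\eps_n$.

For the third term, fix $b$ and $k<n$. Each $G^b_I$ lies in a finite sum of Wiener chaoses, and is centered because it is odd in $X$. The product rule and \eqref{xi} give
\[
|\D_gG^b_I|\le\big(|\xi[I^R]|+M\eps_n2^{-k(\beta+\gamma)}\big)\norm g_{q;I}.
\]
So $(G^b_I)_{I\in\pi_k}$ is again a local family. By \eqref{xi} and Lemma \ref{lem:kappa}, its size is at most
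\[
C\eps_n2^{-k\beta}\Big(\sum_{I\in\pi_k}\big(\kappa_{I^R}+2^{-k\gamma}\big)^{q'}\Big)^{1/q'}
\le C\eps_n\big(2^{-k(1/2-\beta)}+2^{-k\gamma}\big)
\le C\eps_n2^{-k(1/2-\beta)},
\]
where we used $\frac12-\beta\le\frac14<\gamma$. Lemma \ref{lem:local}(iii), applied on $\pi_k$, now yields
\[
\Big\lVert\sum_{I\in\pi_k}y^{a,bc}_{I_-}\,G^b_I\Big\rVert_2\le C\eps_n2^{-k(1/2-\beta)}2^{k(1/2-\gamma)}=C\eps_n2^{-k(\gamma-\beta)}.
\]
This is summable in $k$, so the third term of \eqref{split} also has $L^2$ norm at most $C\eps_n$.
\end{proof}

\section{Correction formula}\label{sec:main}

\subsection{Main theorem}\label{sec:mainthm}

\begin{theorem}\label{thm:main}
Let $3\le p<4$ and $\frac1p+\frac1q>1$. Suppose that $X$ satisfies Condition \ref{cond} and that $t\mapsto R(t)$ has finite $q$-variation. Let $Y$ be the $\mathcal L(\R^d;\R^m)$-valued solution of \eqref{RDE}, with $V\in\mathcal C^4_b$. Then $Y\in\DD^{1,2}(\R^m\otimes\HH)$. For $j=1,\dots,m$, the sums
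\begin{equation}\label{Un}
U^{(j)}_{T,n}=\sum_{\Delta\in\pi_n}\int_0^{\Delta_-}\tr\big[J_{\Delta_-\leftarrow u}V(Y_u)-V(Y_{\Delta_-})\big]_j\,R(\Delta,\dd u)
\end{equation}
converge in $L^2(\Omega)$ to a limit $U^{(j)}_T$, and almost surely
\begin{equation}\label{formula}
\int_0^TY_t\circ\dd\X_t=\int_0^TY_t\,\dd X_t+\sum_{j=1}^m\Big(\frac12\int_0^T\tr[V(Y_s)]_j\,\dd R(s)+U^{(j)}_T\Big)e_j .
\end{equation}
Moreover $\norm{U^{(j)}_{T,n}-U^{(j)}_T}_2\le C\eps_n$, so the sums \eqref{Un} also converge almost surely.
\end{theorem}

\begin{proof}
The first assertion is contained in Proposition \ref{prop:Sko}. Fix $j$, put $v=\tr[V(Y)]_j=\sum_ay^{a,a}$, and let
\[
S_n=\sum_{\Delta\in\pi_n}\Big(y_{\Delta_-}\cdot X(\Delta)+\tfrac12v_{\Delta_-}\sigma^2(\Delta)\Big).
\]
Proposition \ref{prop:levels} gives $\norm{A_n-S_n}_2\le C\eps_n$. Since $X_0=0$, for $\Delta=[s,t]$ we have
\[
\int_0^sR(\Delta,\dd u)=R(t,s)-R(s,s)=\tfrac12\big(R(t)-R(s)\big)-\tfrac12\sigma^2(\Delta).
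\]
Together with \eqref{wick}, this gives the identity
\[
U^{(j)}_{T,n}=S_n-\delta(y^{\pi_n})-\frac12\sum_{[s,t]\in\pi_n}v_s\big(R(t)-R(s)\big).
\]
By \eqref{rough}, Proposition \ref{prop:Sko} and \eqref{riemann} respectively, the three terms on the right are within $C\eps_n$, in $L^2(\Omega)$, of
\[
\int_0^Ty\circ\dd\X,\qquad\delta(y),\qquad\frac12\int_0^Tv_s\,\dd R(s).
\]
This proves the convergence, its rate, and \eqref{formula}. Almost sure convergence follows from $\sum_n\eps_n<\infty$.
\end{proof}

\subsection{Application to Volterra processes}

We finish by deducing Theorem 6.1 of \cite{CL}. The lift there is constructed for $p>2\rho$ \cite[Theorem 2.6]{CL}, and we record this in the statement.

\begin{corollary}[Cass--Lim]\label{cor:CL}
Let $3\le p<4$, $\frac1p+\frac1q>1$ and $V\in\mathcal C^9_b$. Let $X$ be a continuous centered Gaussian process with i.i.d.\ components and covariance $R(s,t)=\int_0^{s\wedge t}K(t,u)K(s,u)\,\dd u$, where for some $0\le\alpha<\frac14$,
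\[
|K(t,s)|\le Cs^{-\alpha}(t-s)^{-\alpha},\qquad|\partial_tK(t,s)|\le C(t-s)^{-\alpha-1}\qquad(0<s<t\le T).
\]
Assume that $R$ has finite two-dimensional $\rho$-variation with $1\le\rho<p/2$, that $\HH$ embeds continuously into the paths of finite $q$-variation, that $t\mapsto R(t)$ has finite $q$-variation, and that
\[
\norm{R(t,\cdot)-R(s,\cdot)}_{q\text{-}\mathrm{var}}\le C|t-s|^{1/\rho}\qquad(s,t\in[0,T]).
\]
Then the sums \eqref{Un} converge in $L^2(\Omega)$ and \eqref{formula} holds almost surely.
\end{corollary}

\begin{proof}
Since $R(0,0)=0$, we have $X_0=0$, and only Condition \ref{cond}(a) remains to be checked. Put $\bar\rho=\max(\rho,q)$. Then $\bar\rho<p/2$, because $q<\frac p{p-1}\le\frac32$. For partitions $(I_i)$ and $(I'_l)$ of an interval $I$,
\[
\sum_{i,l}\big|\E[X^1(I_i)X^1(I'_l)]\big|^{\bar\rho}\le\sum_i\norm{R(I_i,\cdot)}_{q\text{-var}}^{\bar\rho}\le C\sum_i|I_i|^{\bar\rho/\rho}\le C|I|.
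\]
So Condition \ref{cond}(a) holds with $\bar\rho$, and Theorem \ref{thm:main} applies.
\end{proof}

\begin{remark}
\upshape
The proof of the corollary did not use the bounds on $K$. They can serve instead to relax the convention $\rho<p/2$ to $\rho<2$, provided $\X$ is known to have finite $p$-variation.

Indeed, take $\alpha>0$ without loss of generality, and write a component of $g\in\HH$ as $\int_0^tK(t,u)f_u\,\dd u$ with $\norm f_{L^2}\le\norm g_\HH$. The function $F_u=u^{-\alpha}|f_u|$ lies in $L^\lambda$ for some $\lambda>\frac43$. The increment of the component over $[t,t+h]$ is at most
\[
C\int_0^T\big|(t+h-u)_+^{-\alpha}-(t-u)_+^{-\alpha}\big|\,F_u\,\dd u ,
\]
where $x_+^{-\alpha}=0$ for $x\le0$. Young's convolution inequality gives $\norm{g_{\cdot+h}-g}_{L^\lambda}\le Ch^{1-\alpha}\norm g_\HH$. Thus $\HH$ embeds into $W^{3/4,\lambda}$, which embeds into the paths of finite $\frac43$-variation \cite{FV06}. Condition \ref{cond} therefore holds with $(p,q)$ replaced by $(\tilde p,\frac43)$, for $\tilde p<4$ close to $4$.

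The original pair $(p,q)$ is then needed only for the Riemann sums of $\int v\,\dd R$. These converge pathwise and are dominated by $C(1+\norm v_{p\text{-var}})$. This variable is square integrable by Fernique's theorem, since $|v(I)|\le C|X(I)|+M|I|^{1/2}$. The conclusion of the corollary follows as before.
\end{remark}

\end{document}
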